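# Exact glass transition of light in random lasers with correlated couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The prediction of a glass transition in random lasers [Angelani et al., Phys. Rev. B **74**, 104207 (2006)] treats the four-wave couplings as independent random numbers. They are in fact overlap integrals of the same $N$ mode profiles. We keep these integrals, for random orthonormal complex modes extended over $M=\alpha N$ speckle grains. Amplitudes fluctuate together with the phases, and any convex gain saturation is allowed. Without the replica trick, we prove that the laser is paramagnetic if and only if a one-variable inequality holds. For $\alpha\le2$ it always holds, so there is no glass at any pumping. For $\alpha>2$ and cubic saturation it fails at strong pumping, and replica symmetry breaks discontinuously where it first fails. The threshold of a four-spin model with independent couplings is recovered as $\alpha\to\infty$.

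## I. INTRODUCTION

A random laser is an amplifying medium in which multiple scattering sustains many modes, and gain saturation couples these modes four at a time. Angelani, Conti, Ruocco and Zamponi [1] froze the mode amplitudes, replaced the couplings by independent Gaussian variables, and solved the resulting phase model with replicas. They predicted discontinuous replica symmetry breaking (RSB) at a finite pumping.

Later work relaxed several of these assumptions. The couplings were given a nonzero mean [2], and the amplitudes were allowed to move under a spherical constraint [3]. Frequency matching was studied by simulation [4], recently with a softer constraint on the intensities [5]. Shot-to-shot fluctuations compatible with RSB have been measured [6].

All these models keep the couplings independent. Ref. [5] notes that couplings sharing a mode are correlated, and argues that this is negligible when there are many modes. Random-matrix mode profiles have been used in the free-running approximation, where the phases drop out [7]. To our knowledge, the glass transition has not been derived with the overlap integrals retained.

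Independence is a strong hypothesis. If the sample contains $M$ speckle grains, the $N^4$ couplings are functions of only $MN$ numbers. Since both $M$ and $N$ are proportional to the volume, their ratio $\alpha$ stays finite in the thermodynamic limit.

We show that the transition can be located exactly at every $\alpha>1$, with no frozen amplitudes and no constraint imposed by hand. The correlations turn out to be decisive: the glass exists only if there are more than two grains per mode.

A change of variables relates the laser to a perceptron [8]. For real spherical perceptrons, a variational formula for bounded potentials and related results have appeared recently [9]. We do not use them, since our field is complex, our potential is unbounded and the norm fluctuates. We do borrow three ideas:

- the link between planted models and condensation [10];
- the formula for the planted free energy of generalized linear models [11,12], with the Hamilton–Jacobi method of proof [13];
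- the use of Stein kernels in information inequalities [14].

The new results are the transition criterion for the laser, the threshold $\alpha=2$, and the proof of RSB at the onset.

Section II defines the model and Section III states the results. Section IV derives them, with two longer arguments left to the appendices. Section V discusses experiments, and Section VI concludes.

## II. COUPLED MODE EQUATIONS WITH OVERLAP INTEGRALS

### A. Mode profiles and gain saturation

As in [1], we take extended modes with overlapping resonances, so that frequency matching does not restrict the interaction. For a common net gain $\Gamma$,

$$\dot a_s=\Gamma a_s-\frac12\sum_{pqr}g_{spqr}\,a_p^*a_qa_r+\eta_s ,\tag{1}$$

with white noise $\langle\eta_s(t)\eta_p^*(t')\rangle=2T\delta_{sp}\delta(t-t')$. In a uniformly saturating medium the overlap integral is a sum over grains,

$$g_{spqr}=g_0\sum_{\mu=1}^M E^*_{\mu s}E^*_{\mu p}E_{\mu q}E_{\mu r},\qquad g_0>0 .\tag{2}$$

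The $M\times N$ matrix $E$ of mode profiles is uniformly distributed among complex matrices with orthonormal columns. This is the only disorder, and $\mathbb E$ denotes the average over it. We set $M=\lfloor\alpha N\rfloor$ with $\alpha>1$, and $\delta=1-1/\alpha$.

The field in grain $\mu$ is $\psi_\mu=(Ea)_\mu$. By orthonormality, Eq. (1) is a Langevin equation with Hamiltonian $\sum_\mu(-\Gamma|\psi_\mu|^2+g_0|\psi_\mu|^4/4)$. After rescaling the amplitudes, the partition function is

$$Z=\int\prod_s\frac{d^2a_s}{\pi}\,\exp\Big[-\sum_\mu V(|\psi_\mu|^2)\Big],\tag{3}$$

$$V(I)=\tfrac12I^2-\mathcal PI,\qquad \mathcal P=\Gamma\sqrt{2/(g_0T)} .\tag{4}$$

We call (4) the *cubic model*, and $\mathcal P$ the pumping. More generally, $V$ is *admissible* if it is convex and $C^1$ on $[0,\infty)$, tends to $+\infty$, and grows at most polynomially. This includes saturation to all orders, $V=k_1I-k_2\ln(1+I)$ with $k_1,k_2>0$.

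We study $f_N=N^{-1}\mathbb E\ln Z$ and the overlap of two independent Gibbs samples,

$$Q=a^{1\dagger}a^2/(|a^1||a^2|).\tag{5}$$

Brackets $\langle\cdot\rangle$ denote Gibbs averages from now on. The letters $z,z'$ denote independent standard complex Gaussians, with $\mathbb E|z|^2=1$. Constants $c,C>0$ do not depend on $N$.

### B. Gaussian form of the partition function

Let $G$ be an $M\times N$ matrix of standard complex Gaussians, with rows $G_\mu$, and let $S=G^\dagger G$. Then $E=GS^{-1/2}$ has the required law and is independent of $S$. Substitute $a=\sqrt\rho\,S^{1/2}x$ with $|x|=1$, and let $\omega$ be the uniform probability measure on the unit sphere. This gives exactly

$$Z=\frac{\det S}{(N-1)!}\,Y,\qquad Y=\int_0^\infty\rho^{N-1}d\rho\int\omega(dx)\prod_\mu e^{-V(\rho|G_\mu x|^2)} .\tag{6}$$

The determinant is a product of independent Gamma variables of shapes $M-N+1,\dots,M$. Hence

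$$f_N=c_\alpha+N^{-1}\mathbb E\ln Y+o(1),\qquad c_\alpha=\alpha\ln\alpha-(\alpha-1)\ln(\alpha-1).$$

The substitution also preserves the overlap. The plane spanned by $a^1,a^2$ is independent of $S$. The compression of $S^{-1}$ to this plane is therefore the inverse of a $2\times2$ Wishart matrix with $M-N+2$ degrees of freedom, which is asymptotically a multiple of the identity. Thus $Q-x^{1\dagger}x^2\to0$ in probability, and we write $Q$ for both.

## III. PARAMAGNETIC SOLUTION AND GLASS CRITERION

### A. The field in one grain

We first record an elementary fact. Let $U\ge0$ have mean one and a positive log-concave $C^1$ density $p$. Then

$$\tau(u)\equiv\frac1{p(u)}\int_0^u(1-v)p(v)\,dv\quad\text{satisfies}\quad 0\le\tau(u)\le u .\tag{7}$$

Indeed, $\tau p$ and $(u-\tau)p$ both vanish at $0$ and at $\infty$. Their derivatives are $(1-u)p$ and $up\,(1+p'/p)$, and each can change sign only from positive to negative. An integration by parts then gives $\operatorname{Var}U=\mathbb E\,\tau(U)\le1$.

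Averaging (6) gives $\mathbb EY=\int\rho^{N-1}\overline W(\rho)^M d\rho$, whose exponent is

$$\phi(\rho)=\ln\rho+\alpha\ln\overline W(\rho),\qquad \overline W(\rho)=\mathbb E\,e^{-V(\rho|z|^2)} .\tag{8}$$

Let $m(\rho)$ and $\sigma^2(\rho)$ be the mean and variance of $|z|^2$ under the Gaussian law tilted by $e^{-V(\rho|z|^2)}$. Direct differentiation gives

$$\rho\phi'=\alpha(m-\delta),\qquad \rho m'=\sigma^2-m\le m^2-m .$$

The inequality uses (7), since $|z|^2$ has a log-concave tilted density. As $m$ goes from $1$ at $\rho=0$ to $0$ at $\rho=\infty$, it crosses $\delta$ exactly once. So $\phi$ has a unique, nondegenerate maximum $\rho_*$.

Let $X$ be the complex random variable with density $w$ relative to the law of $z$, where

$$w(z)=e^{-V(\rho_*|z|^2)}/\overline W(\rho_*),\qquad \mathbb E|X|^2=\delta .\tag{9}$$

The second relation is the equation that fixes $\rho_*$. Since $\overline W\le C\min(1,1/\rho)$, Laplace's method applies to $\mathbb EY$. Jensen's inequality then gives

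$$\limsup f_N\le f_{\rm PM}\equiv c_\alpha+\phi(\rho_*).\tag{10}$$

### B. Statement of the results

Let $\mathcal I(s)$ be the mutual information between $X$ and $\sqrt s\,X+z$, with $z$ independent of $X$. Consider the condition

$$\boxed{\ \mathcal I(s)\ \ge\ \Big(1-\frac1\alpha\Big)\ln(1+s)\quad\text{for all }s>0 .\ }\tag{11}$$

We call the parameters *paramagnetic* if (11) holds, and *glassy* otherwise.

**Result 1 (exact criterion).** Let $V$ be admissible and $\alpha>1$. If (11) holds, then $f_N\to f_{\rm PM}$. If it fails, then $\limsup f_N<f_{\rm PM}$.

**Result 2 (two grains per mode).** If $\alpha\le2$, then (11) holds for every admissible $V$. If $\alpha>2$, the cubic model is paramagnetic for all sufficiently negative $\mathcal P$ and glassy for all sufficiently large $\mathcal P$.

For $\alpha>2$, the infimum $\mathcal P_c(\alpha)$ of the glassy pumpings is therefore finite. Failure of (11) is an open condition, so $\mathcal P_c$ itself is paramagnetic. Since $f_{\rm PM}$ is analytic in $\mathcal P$, a thermodynamic transition takes place at $\mathcal P_c$.

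**Result 3 (discontinuous RSB).** In the cubic model, $\mathbb E\langle|Q|^2\rangle\to0$ at every paramagnetic point. For $\alpha>2$ there is $q_0>0$ such that, for every $\epsilon>0$,

$$\lim_{\mathcal P\downarrow\mathcal P_c}\limsup_{N\to\infty}\mathbb E\langle|Q|^2\rangle=0,\qquad
\liminf_{N\to\infty}\int_{\mathcal P_c}^{\mathcal P_c+\epsilon}\mathbb E\langle\mathbf 1_{|Q|\ge q_0}\rangle\,d\mathcal P>0 .\tag{12}$$

Just above $\mathcal P_c$, most of the overlap distribution is thus near zero, while a nonvanishing weight lies beyond the fixed value $q_0$. This excludes replica symmetry, under which $|Q|$ would take a single value at each pumping.

**Result 4 (four-spin limit).** As $\alpha\to\infty$,

$$\mathcal P_c\sim\Big(\frac{32\,b_*}{\alpha}\Big)^{1/4},\qquad b_*=\min_{0<q<1}\frac{-q-\ln(1-q)}{q^4}\simeq1.98 .\tag{13}$$

## IV. ANALYSIS OF THE MODEL

### A. Planted partition function

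For any positive, bounded, continuous, radial $w$ with $\mathbb Ew(z)=1$, define

$$L=\int\omega(dx)\prod_{\mu=1}^Mw(G_\mu x),\qquad D_N=N^{-1}\,\mathbb E[L\ln L].\tag{14}$$

Since $\mathbb EL=1$, $L$ is the density of a new law for $G$, the *planted* law, whose average we denote by $\mathbb E_1$. Under it, one draws $x^*$ from $\omega$ and then draws independent rows with density $w(G_\mu x^*)$ relative to the Gaussian. Set

$$\zeta_q(z)=\mathbb E_{z'}w(\sqrt q\,z+\sqrt{1-q}\,z'),\qquad K(q)=\mathbb E[\zeta_q\ln\zeta_q],$$

$$\Phi(q)=q+\ln(1-q)+\alpha K(q).\tag{15}$$

Appendix A proves that

$$\liminf D_N\ge\sup_{0\le q<1}\Phi(q),\qquad\text{and}\qquad D_N\to0\ \text{ if }\ \Phi\le0\text{ on }[0,1).\tag{16}$$

Now take $w$ from (9). Then $\zeta_q$ is the density of $\sqrt q\,X+\sqrt{1-q}\,z$ relative to the Gaussian. This variable has second moment $1-q/\alpha$. Its differential entropy is $\mathcal I(s)+\ln[\pi e(1-q)]$, where $s=q/(1-q)$. Therefore $K(q)=-\mathcal I(s)-\ln(1-q)-q/\alpha$, and

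$$\Phi(q)=(\alpha-1)\ln(1+s)-\alpha\,\mathcal I(s).\tag{17}$$

So (11) is equivalent to $\Phi\le0$.

### B. Location of the transition

*Paramagnetic side.* Assume (11), so that $D_N\to0$. The function $\Lambda(\theta)=\ln\mathbb EL^\theta$ is convex, with $\Lambda(1)=0$ and $\Lambda'(1)=ND_N$. Hence $\Lambda(\theta)\ge-ND_N$ on $[0,1]$.

Let $L^{(\mu)}$ and $\langle\cdot\rangle^{(\mu)}$ refer to the system without row $\mu$. Then

$$\langle\ln w(G_\mu x)\rangle^{(\mu)}\le\ln\big(L/L^{(\mu)}\big)\le\ln\|w\|_\infty ,\tag{18}$$

and $\mathbb E\ln^2w(z)<\infty$. Reveal the rows one at a time. By (18), the martingale increments of $\ln L$ are bounded above and have bounded conditional variance. This gives $\Lambda(\theta)\le\theta\,\mathbb E\ln L+CN\theta^2$ on $[0,1]$. Combining the two bounds,

$$0\ge N^{-1}\mathbb E\ln L\ge-D_N/\theta-C\theta ,$$

so $N^{-1}\mathbb E\ln L\to0$.

For $(1-\epsilon)\rho_*\le\rho\le\rho_*$, convexity gives $V(\rho u)\le V(\rho_*u)+\epsilon[V(0)-\min V]$ for all $u\ge0$. Restricting (6) to this interval yields $\liminf N^{-1}\mathbb E\ln Y\ge\phi(\rho_*)-C\epsilon$. With (10), this proves $f_N\to f_{\rm PM}$.

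*Glassy side.* Suppose $\Phi(q)=2d>0$ for some $q$. Replace $w$ by $w_\eta=(w+\eta)/(1+\eta)$, and call the corresponding partition function $L_\eta$. For all small $\eta$, Eq. (16) gives $\mathbb E_1\ln L_\eta\ge Nd$ for large $N$, where the planted law is that of $w_\eta$.

Given $x^*$ the rows are independent, and the law of $L_\eta$ does not depend on $x^*$. Changing one row changes $\ln L_\eta$ by at most $k=\ln(1+\|w\|_\infty/\eta)$. Hoeffding's martingale inequality, with $\theta=4d/(\alpha k^2)<1$, gives

$$\ln\mathbb EL_\eta^{1-\theta}=\ln\mathbb E_1L_\eta^{-\theta}\le-\theta Nd+\tfrac18M\theta^2k^2\le-\frac{2Nd^2}{\alpha k^2}.$$

Choose $\epsilon\le\eta$ so small that $e^{-V(\rho|z|^2)}\le\overline W(\rho_*)[w(z)+\eta]$ for all $z$ whenever $|\ln(\rho/\rho_*)|\le\epsilon$. Let $Y_1$ be the contribution of these $\rho$ to $Y$, and $Y_2=Y-Y_1$. Then

$$N^{-1}\ln\mathbb EY_1^{1-\theta}\le(1-\theta)\phi(\rho_*)+(1+\alpha)\eta-\frac{2d^2}{\alpha k^2}+o(1).$$

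Since $\eta k^2\to0$ as $\eta\to0$, we can fix $\eta$ so that the correction to the first term is negative. Also $\mathbb EY_2\le e^{N[\phi(\rho_*)-c]}$, because the maximum of $\phi$ is unique. The inequality

$$(1-\theta)\,\mathbb E\ln Y\le\ln\big[\mathbb EY_1^{1-\theta}+(\mathbb EY_2)^{1-\theta}\big]$$

now gives $\limsup f_N<f_{\rm PM}$. This proves Result 1.

### C. Absence of a glass for $\alpha\le2$

Regard $X_0=X/\sqrt\delta$ as a vector in the plane, with radial and tangential unit vectors $\hat r,\hat\theta$. The intensity $U=|X_0|^2$ has mean one and a log-concave density $p$, and $X_0$ has density $p(|x|^2)/\pi$. With $\tau$ from (7), define the bounded symmetric matrix

$$A=\frac{\tau(U)}{2U}\,\hat r\hat r^T+\Big(1-\frac{\tau(U)}{2U}\Big)\hat\theta\hat\theta^T .$$

At radius $R$, the radial entry of $pA$ is $\mathsf a=\tau p/2R^2$ and the tangential entry is $p-\mathsf a$. By (7), $d\mathsf a/dR=(1-R^2)p/R-2\mathsf a/R$. Hence

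$$\operatorname{div}(pA)=\Big[\frac{d\mathsf a}{dR}+\frac{2\mathsf a-p}{R}\Big]\hat r=-p\,x .$$

Let $y=\sqrt\gamma\,X_0+z$. For a smooth, compactly supported vector field $F$, integration by parts in $X_0$ and then in $z$ gives

$$\mathbb E[X_0\cdot F(y)]=\sqrt\gamma\;\mathbb E\operatorname{tr}[A\nabla F(y)]=2\sqrt\gamma\;\mathbb E[Az\cdot F(y)].$$

So $\Theta=X_0-2\sqrt\gamma\,Az$ is orthogonal to every square-integrable function of $y$. For $\hat X=\mathbb E[X_0|y]$ we obtain $\mathbb E[(X_0-\hat X)\cdot\Theta]=1$. Moreover

$$\mathbb E|\Theta|^2=1+2\gamma\,\mathbb E\operatorname{tr}A^2=1+(1+e_V)\gamma,\qquad e_V\equiv\mathbb E\Big[1-\frac{\tau(U)}U\Big]^2\le1 .$$

The Cauchy–Schwarz inequality gives

$$\mathbb E|X_0-\hat X|^2\ge\frac1{1+(1+e_V)\gamma}.\tag{19}$$

In a complex Gaussian channel, the left side of (19) is the derivative of the mutual information with respect to $\gamma$ [15]. Integrating up to $\gamma=\delta s$,

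$$\mathcal I(s)\ge\frac{\ln[1+(1+e_V)\delta s]}{1+e_V}.$$

The right side decreases with $e_V$, and equals $\delta\ln(1+s)$ when $1+e_V=1/\delta$. Consequently

$$e_V\le\frac1{\alpha-1}\quad\Longrightarrow\quad\text{(11) holds.}\tag{20}$$

Since $e_V\le1$, this covers every admissible $V$ when $\alpha\le2$.

### D. Phase diagram in the $(\alpha,\mathcal P)$ plane

In the cubic model, $I=\rho_*|X|^2$ has density proportional to $\exp[-I^2/2+(\mathcal P-1/\rho_*)I]$ on $I\ge0$, and mean $\delta\rho_*$. The function $m(\rho)$ increases with $\mathcal P$, so $\rho_*$ increases with $\mathcal P$.

*Weak pumping.* As $\mathcal P\to-\infty$, we have $\rho_*\to0$, and $p(u)\to e^{-u}$ with a uniform exponential bound. Thus $\tau(u)\to u$ and $e_V\to0$. By (20) the laser is paramagnetic.

*Strong pumping.* As $\mathcal P\to+\infty$, $1/\rho_*$ stays bounded, so $\mathbb EI\to\infty$. A truncated unit Gaussian has variance at most one. Hence $\operatorname{Var}|X|\le\delta\operatorname{Var}I/(\mathbb EI)^2\to0$.

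For $y=\sqrt s\,X+z$, rotation invariance gives the differential entropy

$$h(y)=\ln2\pi+h(|y|)+\mathbb E\ln|y| .$$

We have $\operatorname{Var}|y|\le1+s\operatorname{Var}|X|$ and $\mathbb E|y|^2\le1+s$. Bounding $h(|y|)$ by the Gaussian entropy of the same variance,

$$\mathcal I(s)\le\tfrac12\ln(1+s)+\tfrac12\ln\big(1+s\operatorname{Var}|X|\big)+\tfrac12\ln(8\pi/e).\tag{21}$$

If $\alpha>2$, then $\delta>1/2$, and we can fix $s$ with $(2\delta-1)\ln(1+s)>\ln(16\pi/e)$. Condition (11) fails as soon as $\operatorname{Var}|X|\le1/s$. This completes Result 2.

The threshold has a simple reading. Strong saturation tries to fix $M$ intensities using $2N$ real variables, and this is frustrated when $M>2N$. The same count sets the full-recovery threshold in complex phase retrieval [12].

*Many grains per mode.* Let $\ell_k$ be the Laguerre polynomials, so that $\ell_1=1-u$ and $\ell_2=1-2u+u^2/2$. For standard complex Gaussians with $|\mathbb Ez_1z_2^*|^2=t$,

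$$\mathbb E\,\ell_k(|z_1|^2)\,\ell_l(|z_2|^2)=\delta_{kl}\,t^k .\tag{22}$$

If $w=\sum_kc_k\ell_k(|z|^2)$, then $\zeta_q=\sum_kc_kq^k\ell_k(|z|^2)$. Here $c_0=1$, and $c_1=1/\alpha$ by (9).

Write $w\propto\exp(-\varepsilon u^2/2+bu)$, with $u=|z|^2$, $\varepsilon=\rho_*^2$ and $b=\mathcal P\rho_*$. Consider the range $\varepsilon\le C\alpha^{-1/2}$. The constraint in (9) reads $1+b-2\varepsilon+O(b^2+\varepsilon^2)=1-1/\alpha$, and its left side increases with $b$. Thus $b=2\varepsilon+O(1/\alpha)$, and $w=1-\varepsilon\ell_2+O(1/\alpha)$ in $L^3$.

Using $|v\ln v-(v-1)-\frac12(v-1)^2|\le|v-1|^3$ for $v\ge0$, we find, uniformly in $q$,

$$\Phi(q)=q+\ln(1-q)+\tfrac12\alpha\varepsilon^2q^4+O(\alpha^{-1/2}).\tag{23}$$

Small $q$ needs a separate bound. We have $\alpha K\le\alpha(\mathbb E\zeta_q^2-1)\le q^2/\alpha+Cq^4$, so $\Phi<0$ on an interval $(0,c)$ independent of large $\alpha$.

The first glassy point therefore has $\alpha\varepsilon^2/2\to b_*$. Since $\mathcal P=b/\sqrt\varepsilon\sim2\sqrt\varepsilon$, this proves Result 4. The leading part of (23) is the function that locates the static transition of the spherical four-spin model [16].

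Result 3 is proved in Appendix B.

## V. ROUTE TO AN EXPERIMENTAL TEST

The estimates of this section are heuristic. A sample of volume $\Omega$ and refractive index $n_0$ has of order $n_0^3\Omega/\lambda^3$ speckle grains. The number of modes in a band $\Delta\lambda$ is of order $n_0^3\Omega\,\Delta\lambda/\lambda^4$. So $\alpha$ is of order $\lambda/\Delta\lambda$, which is about six for the values quoted in [1]. There is no reason to regard such a laser as close to the limit $\alpha=\infty$.

Two consequences could be tested by changing the number of active modes at fixed volume and fixed $g_0T$. For few modes, Eq. (13) gives a critical net gain

$$\Gamma_c\simeq2.0\,\sqrt{g_0T}\,(N/M)^{1/4}.$$

For $N\ge M/2$, the transition should be absent at any pumping. Models with independent couplings cannot show this second effect, because they contain no parameter $M$.

## VI. CONCLUSIONS

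We located the glass transition of a random laser with its couplings kept as overlap integrals and its amplitudes free. The criterion (11) is exact for every convex admissible saturation law. For cubic saturation, the discontinuous RSB predicted in [1] does occur if $M/N>2$, and there is no transition if $M/N\le2$.

Several questions remain open. We have not computed the free energy inside the glass phase, shown that its RSB has one step, or located the dynamical transition. We have not excluded re-entrance between $\mathcal P_c$ and the strong-pumping regime. Finally, our modes are complex and extended, with equal gains and no frequency selection. Real profiles, as used in [1], would require a matrix overlap.

## APPENDIX A: PLANTED FREE ENERGY

We prove (16). The formula is of the type established in [11,12] for a different observation model, so we give a full proof, using the method of [13].

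### 1. Preliminaries

The function $K$ is continuous on $[0,1]$, nonnegative, and zero at $0$. Also

$$K'(q)=\frac1{4q}\,\mathbb E\big[|\nabla\zeta_q|^2/\zeta_q\big].$$

For $q<q'$, $\zeta_q$ is a Gaussian average of $\zeta_{q'}$, and $\nabla\zeta_q$ is $\sqrt{q/q'}$ times the same average of $\nabla\zeta_{q'}$. Cauchy–Schwarz gives $K'(q)\le K'(q')$. So $K$ is convex and nondecreasing.

Keep $n\le M$ planted rows, and observe in addition $y_r=r\sqrt N\,x^*+\beta_r$, where $\beta_r$ is a standard complex Brownian motion in $\mathbb C^N$. Define

$$L_{n,r}=\int\omega(dx)\,e^{2\sqrt N\,{\rm Re}\,y_r^\dagger x-rN}\prod_{\mu\le n}w(G_\mu x),\qquad D(n,r)=\frac{\mathbb E_1\ln L_{n,r}}N .$$

Thus $D_N=D(M,0)$. The Gibbs measure is the conditional law of $x^*$ given the observations, and its mean $\bar x_r$ is a martingale in $r$. The likelihood-ratio formula [17], which follows from Itô's formula, reads

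$$\ln L_{n,r+h}-\ln L_{n,r}=N\int_r^{r+h}|\bar x_v|^2dv+\mathcal M,\qquad \mathbb E_1\mathcal M=0,\quad\mathbb E_1\mathcal M^2\le2Nh.\tag{A1}$$

Hence $\partial_rD=q(n,r)\equiv\mathbb E_1|\bar x_r|^2\in[0,1]$, and $D$ is convex in $r$.

For $n=0$ we have $|y_r|^2/N\to r(1+r)$. One real coordinate of $x$ has density proportional to $(1-t^2)^{N-3/2}$. Laplace's method then gives, locally uniformly in $r$,

$$D(0,r)\to D_0(r)=r-\ln(1+r).$$

Its Legendre transform is $D_0^*(q)=-q-\ln(1-q)$, so that $\Phi=\alpha K-D_0^*$.

### 2. Adding one row

Given the present observations, a new planted row has density $B=\langle w(G_{n+1}x)\rangle$ relative to the Gaussian. Therefore

$$N[D(n+1,r)-D(n,r)]=\mathbb E[B\ln B]\in[0,\ln\|w\|_\infty],$$

where the new row is averaged with the Gaussian law.

Likewise, the planted second moment of the change in $\ln L_{n,r}$ on removing one row is $\mathbb E[B\ln^2B]\le C$. The law of $L_{n,r}$ given $x^*$ does not depend on $x^*$. The Efron–Stein inequality for the rows and the Gaussian Poincaré inequality for $\beta_r$ thus give $\operatorname{Var}_1\ln L_{n,r}\le CN$ for bounded $r$.

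Put $h=N^{-1/4}$ and

$$\kappa=q(n,r+h)-q(n,r)=\mathbb E_1|\bar x_{r+h}-\bar x_r|^2 .$$

In (A1), replacing $|\bar x_v|^2$ by $|\bar x_r|^2$ costs at most $2\sqrt\kappa$ in $L^1$. The variance bound then gives

$$\mathbb E_1\big||\bar x_r|^2-q(n,r)\big|\le4\sqrt\kappa+C/(h\sqrt N).$$

Next let $\lambda_1$ and $v_1\in\mathbb R^{2N}$ be the top eigenvalue and a unit top eigenvector of the Gibbs covariance of $x$ at time $r$. The increment $y_{r+h}-y_r$ estimates $v_1\cdot x^*$ with mean square error $1/(2hN)$. By orthogonality of martingale increments, $\mathbb E_1\lambda_1\le\kappa+1/(2hN)$.

The identity $Q-|\bar x_r|^2=(x^1-\bar x_r)^\dagger x^2+\bar x_r^\dagger(x^2-\bar x_r)$ gives $\langle|Q-|\bar x_r|^2|\rangle\le2\sqrt{2\lambda_1}$. Altogether,

$$\mathbb E_1\langle|Q-q(n,r)|\rangle\le C(\kappa+N^{-1/2})^{1/2}.$$

The Gaussian average of $B^j$ is the Gibbs average of a fixed continuous function of the overlaps of $j$ samples. This function equals $\mathbb E\zeta_q^j$ when all off-diagonal overlaps equal $q$. Approximating $B\ln B$ uniformly by polynomials on $[0,\|w\|_\infty]$, we obtain

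$$\big|N[D(n+1,r)-D(n,r)]-K(q(n,r))\big|\le\varpi(\kappa+N^{-1/2}).\tag{A2}$$

Here $r$ is bounded, and $\varpi$ is a concave function, independent of $N$ and $n$, with $\varpi(0+)=0$.

### 3. Lower bound

Fix $q\in(0,1)$ and put $k=K'(q)$. Follow the path $r_n=r'+k(M-n)/N$, with $r'$ uniform on $[0,\epsilon]$. At step $n$, first lower $r$ from $r_n$ to $r_{n+1}$, and then add a row.

Write $q_n=q(n,r_{n+1})$, and let $\kappa_n$ be the value of $\kappa$ at this point. For large $N$, convexity of $D$ in $r$ and (A2) give

$$N[D(n+1,r_{n+1})-D(n,r_n)]\ge K(q_n)-kq_n-k\kappa_n-\varpi(\kappa_n+N^{-1/2}).$$

The average of $\kappa_n$ over $r'$ is at most $h/\epsilon$, because $q(n,\cdot)$ is monotone with values in $[0,1]$. Also $K(q_n)-kq_n\ge K(q)-kq$, by convexity of $K$. Summing over $n$ and letting $\epsilon\to0$,

$$\liminf D_N\ge D_0(\alpha k)-\alpha kq+\alpha K(q)\ge\Phi(q).$$

### 4. Upper bound

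Assume $\alpha K\le D_0^*$. For $t<1$, the function $v(t,r)=(1-t)D_0\big(r/(1-t)\big)$ satisfies

$$\partial_tv=D_0^*(\partial_rv),\qquad v(0,r)=D_0(r),\qquad D_0(r)\le v\le r .$$

Fix $t_0<1$ and $\eta>0$. Choose $\epsilon>0$ so small that $\alpha K$ varies by at most $\eta/2$ on intervals of length $2\epsilon$. With $t=n/\alpha N$, maximize

$$D(n,r)-v(t,r)-\eta t-\epsilon(r-\ln r)$$

over $t\le t_0$ and $r>0$. Since $0\le D\le r+C$, the maximum is attained in a compact interval of $r>0$ that does not depend on $N$.

Suppose the maximizer $(n,r)$ has $n\ge1$. Put $p=\partial_rv(t,r)$ and $p'=p+\epsilon(1-1/r)$. Maximality in $r$, together with $0\le D(n,\cdot)-D(n-1,\cdot)\le C/N$, gives

$$D(n-1,r+s)-D(n-1,r)\le p's+Cs^2+C/N\qquad(|s|\le2h).$$

Take $s=-h$ and $s=2h$, and use convexity in $r$. This yields

$$p'-Ch\le q(n-1,r)\le q(n-1,r+h)\le p'+Ch .$$

So $\kappa\le Ch$ at $(n-1,r)$. Since $p'\le p+\epsilon$, Eq. (A2) gives

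$$\alpha N[D(n,r)-D(n-1,r)]\le\alpha K(p)+\eta/2+o(1)\le D_0^*(p)+\eta/2+o(1).$$

Maximality in $n$ requires the left side to be at least $D_0^*(p)+\eta-o(1)$. This is a contradiction for large $N$.

The maximum is therefore attained at $n=0$, where its value is at most $o(1)$. For any fixed $r>0$ it follows that

$$0\le D_N\le r+\eta+\epsilon(r-\ln r)+C(1-t_0)+o(1).$$

Let $N\to\infty$, then $\epsilon\to0$, and finally $\eta,r\to0$ and $t_0\to1$. This gives $D_N\to0$.

## APPENDIX B: DISTRIBUTION OF THE OVERLAP

We prove Result 3. Work in a small neighborhood of a paramagnetic pumping $\mathcal P_0$. All estimates are uniform in this neighborhood.

### 1. Restriction of the radial variable

Rescale $\rho$ by $\rho_*(\mathcal P)$, and redefine $Y$, $\overline W$ and $\phi$ accordingly. The weight of a grain becomes $W(\sqrt\rho\,G_\mu x)$, where $W(z)=e^{-V(\rho_*|z|^2)}\le W_0$. Now $\phi'(1)=0$ for every $\mathcal P$.

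Expand $W(\sqrt\rho z)=\overline W(\rho)\sum_kc_k(\rho)\ell_k(|z|^2)$. Since $c_1(1)=1/\alpha$, there is an interval $J$ around $1$ on which

$$\phi(\rho)\le\phi(1)-c(\rho-1)^2,\qquad c_1\ge c,\qquad \alpha c_1^2\le1-2c .$$

Let $Y'$ be the part of $Y$ with $\rho\in J$, and put $\Delta_N=\phi(1)-N^{-1}\mathbb E\ln Y'$. Then $\Delta_N\ge f_{\rm PM}-f_N-o(1)\ge-o(1)$. The proof in Section IV B shows that $\Delta_N(\mathcal P_0)\to0$.

Let $\langle\cdot\rangle_-$ be the restricted Gibbs average without the last grain, and $\xi=\sqrt\rho\,G_Mx$. With a dot for $\partial_{\mathcal P}$, set $B=\langle W(\xi)\rangle_-$ and $\dot B=\langle\dot W(\xi)\rangle_-$, where the dot acts on $W$ only. By symmetry among the grains,

$$\partial_{\mathcal P}\,\mathbb E\ln Y'=M\,\mathbb E[\dot B/B].\tag{B1}$$

For the cubic model, $|\dot W|\le CW[1+\ln(W_0/W)]$. The variables $W$ and $\ln(W_0/W)$ are negatively correlated under any measure, so

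$$|\dot B|/B\le C\langle1+\ln(W_0/W)\rangle_- .$$

Thus $\dot B/B$ is bounded in $L^2(G_M)$, and $\Delta_N$ is Lipschitz in $\mathcal P$, uniformly in $N$.

The bounds (18) also hold for $Y'$, and give $\operatorname{Var}\ln Y'\le CN$. On the other hand, $\mathbb E(Y-Y')\le e^{N[\phi(1)-c]}$. Close enough to $\mathcal P_0$, we conclude that $Y'/Y\to1$ in probability. It therefore suffices to study the restricted measure.

For a function $0\le F\le1$ of two samples, $\langle F\rangle=\langle F\,W(\xi^1)W(\xi^2)\rangle_-/B^2$. Jensen's inequality gives $\mathbb E_{G_M}W(\xi^1)W(\xi^2)\ge c$ and $\mathbb E\ln(W_0/B)\le C$. Hence, for $0<b<W_0$,

$$\mathbb E\langle F\rangle_-\le C\,\mathbb E\langle F\rangle,\qquad \mathbb E\langle F\rangle\le\frac{W_0^2}{b^2}\,\mathbb E\langle F\rangle_-+\frac C{\ln(W_0/b)}.\tag{B2}$$

### 2. Small overlaps

Let $F\ge0$ depend on $j$ samples, and let $\mathcal A$ be an event for these samples. Suppose that $\mathbb E[Y'^j\langle\mathbf 1_{\mathcal A}e^{NF}\rangle]\le e^{jN\phi(1)+o(N)}$. By Jensen's inequality,

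$$N\langle F\mathbf 1_{\mathcal A}\rangle\le\ln2+\ln^+\frac{Y'^j\langle\mathbf 1_{\mathcal A}e^{NF}\rangle}{e^{jN\phi(1)}}+j\ln^+\frac{e^{N\phi(1)}}{Y'} .$$

The middle term has mean $o(N)$, and the last has mean $jN\Delta_N+o(N)$. So $\mathbb E\langle F\mathbf 1_{\mathcal A}\rangle\le j\Delta_N+o(1)$.

Apply this first with $j=1$ and $F=c(\rho-1)^2$. It gives $\mathbb E\langle(\rho-1)^2\rangle\le C\Delta_N+o(1)$.

Next take $j=2$ and $F=ct$, where $t=|Q|^2$. Under $\omega\otimes\omega$, $t$ has density $(N-1)(1-t)^{N-2}$. By (22), the relevant exponent is

$$\phi(\rho_1)+\phi(\rho_2)+\ln(1-t)+\alpha\ln\sum_kc_k(\rho_1)c_k(\rho_2)t^k+ct\ \le\ 2\phi(1)-ct+Ct^2 .$$

This is at most $2\phi(1)$ on $\mathcal A=\{|Q|<q_1\}$, for some $q_1>0$. Writing $\pi_N=\mathbb E\langle\mathbf 1_{|Q|\ge q_1}\rangle$, we obtain

$$\mathbb E\langle|Q|^2+(\rho-1)^2\rangle\le C\Delta_N+\pi_N+o(1).\tag{B3}$$

### 3. A small free energy deficit forces a small mean overlap

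Let $\chi=1/(W+\eta)$, and replace $W$ by $We^{\theta\chi}$ with $0<\theta\le1$. The maximum of $\phi$ is nondegenerate and $\mathbb E[W\chi]\le1$. So this maximum increases by at most $\alpha\theta/\overline W(1)+C_\eta\theta^2$.

Jensen's inequality, applied to the Gibbs average and then to the disorder, gives

$$\mathbb E\langle\chi(\xi)\rangle\le\frac1{\overline W(1)}+C_\eta\theta+\frac{\Delta_N+o(1)}{\alpha\theta}.\tag{B4}$$

The left side equals $\mathbb E[\nu/B]$, where $\nu=\langle W\chi\rangle_-\in[0,1]$. As $\eta\to0$, $\mathbb E(1-\nu)\to0$ uniformly in $N$.

Let $\bar B=\mathbb E_{G_M}B=\langle\overline W(\rho)\rangle_-$, which is at least $c$. We use the identity

$$\frac1B=\frac1{\bar B}-\frac{B-\bar B}{\bar B^2}+\frac{(B-\bar B)^2}{B\bar B^2}.\tag{B5}$$

Replacing the last denominator by $W_0^3$ gives a bounded lower bound for $1/B$. Therefore

$$\mathbb E[\nu/B]\ge\mathbb E[1/\bar B]+W_0^{-3}\,\mathbb E\operatorname{Var}_{G_M}B-o_\eta(1),$$

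where $o_\eta(1)\to0$ as $\eta\to0$.

By (22), $\operatorname{Var}_{G_M}B$ is a sum over $k\ge1$ of averages of the positive definite kernels $|Q|^{2k}$. Each term is nonnegative, and the first is at least $c\langle|Q|^2\rangle_-$. Also $|\mathbb E[1/\bar B]-1/\overline W(1)|\le C\sqrt{|\Delta_N|}+o(1)$, by (B2) and the bound on $(\rho-1)^2$.

Compare with (B4), choosing first $\eta$ and then $\theta$ small, and use (B2) again. We find that $\limsup\mathbb E\langle|Q|^2\rangle$ tends to zero with $\limsup\Delta_N$. Since $\limsup\Delta_N(\mathcal P)\le C|\mathcal P-\mathcal P_0|$, this proves the paramagnetic statement of Result 3 and the first half of (12).

### 4. A deficit requires large overlaps

We use a second-order Poincaré bound, in the spirit of [18]. Let $f$ be smooth and even, with bounded second derivatives, and let $F(G_M)=\langle f(\xi)\rangle_-$. Expanding the square over two samples gives, at every $G_M$,

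$$\|\nabla^2F\|_{\rm HS}^2\le H^2\equiv C\langle|Q|^2\rangle_- .$$

By parity, $\mathbb E_{G_M}\nabla F=0$, so the Gaussian Poincaré inequality gives $\|\nabla F\|_2\le CH$. Since $|\nabla F|$ is $H$-Lipschitz, also $\|\nabla F\|_4\le CH$. The $L^4$ Poincaré inequality now gives $\|F-\mathbb E_{G_M}F\|_4\le CH$.

Put $k=\mathbb E_{G_M}\dot B/\bar B$ and $R=\dot B-kB$, so that $\mathbb E_{G_M}R=0$. The bound just proved applies to both $R$ and $B$. Multiplying (B5) by $R$ and averaging over $G_M$,

$$\big|\mathbb E_{G_M}[\dot B/B]-k\big|\le C\|R\|_2\|B-\bar B\|_2+C\|R/B\|_2\|B-\bar B\|_4^2\le C\langle|Q|^2\rangle_- .$$

The number $k$ is the average of $\dot\phi(\rho)/\alpha$ under $\langle\cdot\rangle_-$, reweighted by $\overline W(\rho)$. Because $\phi'(1)=0$ for all $\mathcal P$, we have $\dot\phi(\rho)=\dot\phi(1)+O((\rho-1)^2)$. Equations (B1)–(B3) then give

$$\partial_{\mathcal P}\Delta_N\le C(\Delta_N+\pi_N)+o(1).$$

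Take $\mathcal P_0=\mathcal P_c$. By Gronwall's lemma,

$$f_{\rm PM}(\mathcal P)-f_N(\mathcal P)\le\Delta_N(\mathcal P)+o(1)\le C\int_{\mathcal P_c}^{\mathcal P}\pi_N\,d\mathcal P'+o(1).$$

Every interval $(\mathcal P_c,\mathcal P_c+\epsilon)$ contains glassy points arbitrarily close to $\mathcal P_c$. At such a point the left side has a positive lower limit, by Result 1. Returning to the overlap (5) as in Section II B proves the second half of (12), with $q_0=q_1/2$.
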